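\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\def\EE{{\mathbb E}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}\def\TT{{\mathbb T}}
\def\calP{{\mathcal P}}\def\calE{{\mathcal E}}
\def\A{{\mathbf A}}\def\B{{\mathbf B}}\def\D{{\mathbf D}}\def\G{{\mathbf G}}
\def\I{{\mathbf I}}\def\M{{\mathbf M}}\def\bP{{\mathbf P}}\def\Q{{\mathbf Q}}
\def\U{{\mathbf U}}\def\V{{\mathbf V}}\def\W{{\mathbf W}}\def\X{{\mathbf X}}
\def\Z{{\mathbf Z}}\def\br{{\mathbf r}}
\def\bd{{\boldsymbol\Delta}}\def\bSigma{{\boldsymbol\Sigma}}
\def\tauc{\tau_{\rm comp}}\def\taus{\tau_{\rm stat}}
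\def\muc{\mu_{\rm comp}}\def\mus{\mu_{\rm stat}}
\def\Lc{L_{\rm comp}}\def\Ls{L_{\rm stat}}
\def\thc{\theta_{\rm comp}}\def\ths{\theta_{\rm stat}}
\def\eps{\varepsilon}\def\mins{\underline{\lambda}}
\def\dof{\textsf{DoF}_m}

\begin{document}

\title{A Short Proof of Dual-phase Convergence in\\ Robust Low-rank Matrix and Tensor Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust low-rank estimation combines a non-smooth loss with a non-convex constraint. Shen, Li, Cai and Xia showed that Riemannian sub-gradient descent (RsGrad) nevertheless converges linearly, in two phases, to the minimax error under heavy-tailed noise. We give a short, self-contained proof of their theorem, with the same stepsizes and the same orders of sample size and error. It rests on two inequalities. The first compares an RsGrad step with an ordinary sub-gradient step, and follows from one matrix identity used twice. The second compares the empirical loss with its mean at all distances from the truth, and follows from one exponential moment. Singular subspace perturbation theory, Talagrand-type concentration and truncation of the noise are not needed. The absolute, Huber and quantile losses are handled together, the $1+\eps$ moment and centering conditions on the noise drop out, and the argument carries over to Tucker tensors of fixed order.
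\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the trace regression model
\begin{equation}\label{eq:model}
Y_i=\inp{\X_i}{\M^*}+\xi_i,\qquad i=1,\dots,n,
\end{equation}
in which the unknown $\M^*\in\RR^{d_1\times d_2}$, $d_1\ge d_2$, has rank $r$ and smallest non-zero singular value $\sigma_r$. Throughout, the $\X_i$ are independent with i.i.d.\ $N(0,1)$ entries, and the $\xi_i$ are i.i.d.\ copies of a variable $\xi$, independent of the $\X_i$. Under $N(0,\sigma^2)$ noise the minimax error in Frobenius norm is of order $\sigma(rd_1/n)^{1/2}$ \citep{candes2011}. The question is whether a fast algorithm attains such a rate when $\xi$ has heavy tails.

Convex programs built on Lipschitz losses do attain it \citep{elsener2018,alquier2019}, at a high computational cost. Factorized sub-gradient methods converge linearly \citep{charisopoulos2021,tong2021}, but under dense noise those analyses stop at an error of the order of the noise level. \citet{shen2022}, cited below as SLCX, obtained both properties for Riemannian sub-gradient descent (RsGrad). Their main result (Proposition~1 and Theorems~1--4 there) describes a \emph{dual-phase convergence}. Given $n\gtrsim rd_1$ observations and a warm start, geometrically decaying stepsizes bring the error down to the noise level. A constant stepsize then reduces it by a further factor of order $(rd_1/n)^{1/2}$.

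The proof in SLCX is long. The SVD retraction is controlled through a symmetric dilation and the infinite series for spectral projectors of \citet{xia2021}. The empirical loss is controlled through the inequality of \citet{adamczak2008}, Orlicz-norm bounds on maxima, and a truncation argument for $\sum_i|\xi_i|$. The regularity conditions are then verified anew for each loss. The later paper \citet{shen2025} extends the two-phase scheme to sparse regression and to correlated designs.

Other analyses approximate the sub-gradient itself, uniformly over the parameter. \citet{ma2022} do so for a factorized method; their error under Gaussian noise is $\sqrt r$ times the minimax rate, up to logarithms. \citet{chenj2025} prove convergence of Riemannian gradient descent under a condition of this kind, and verify it in several nonlinear models. \citet{chenx2026} bound sub-gradient increments for vector and sparse parameters, without moment conditions on the response, at the price of logarithmic factors. These results do not contain the theorem of SLCX, and we will need no approximation of the sub-gradient.

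We keep the regularity conditions and stepsizes of SLCX, and simplify the proof in three ways. First, the curvature of the rank constraint only lengthens the step in the textbook sub-gradient inequality (Lemma~\ref{lem:step}). The reason is that the residual of a truncated SVD is normal to the constraint set at the \emph{new} iterate. The estimate that controls the tangent projection therefore controls the retraction too. After this, the two phases are the same calculation. Second, we bound the fluctuation of the loss by a \emph{quadratic} function of the distance to $\M^*$ (Lemma~\ref{lem:dev}). The resulting Gaussian supremum has a closed form, so Markov's inequality gives a bound at all distances at once. Convexity turns this bound into all four regularity conditions. Third, the loss and the noise enter only through one function of one real variable, and each application reduces to a few lines of calculus. For matrices, the only results we quote are the Eckart--Young theorem, Gaussian concentration, and the bound on the mean operator norm of a Gaussian matrix.

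Section~\ref{sec:alg} recalls the algorithm. Section~\ref{sec:general} states the deterministic convergence result, and Section~\ref{sec:app} states the main theorem with its applications. Tensors are treated in Section~\ref{sec:tensor}. The proofs are in the Appendix. The construction of a warm start (Theorems~5 and~8 of SLCX) is a separate problem that we do not revisit.

\section{Robust Losses and the RsGrad Iteration}\label{sec:alg}

Write $\MM_k$ for the cone of $d_1\times d_2$ matrices of rank at most $k$. For a convex loss $\rho$, the objective to be minimized over $\MM_r$ is
\begin{equation}\label{eq:loss}
f(\M):=\sum_{i=1}^n\rho\big(Y_i-\inp{\X_i}{\M}\big).
\end{equation}
The three losses of interest are:
\begin{enumerate}
\item the absolute loss, $\rho(x)=|x|$;
\item the Huber loss with $\delta>0$, equal to $x^2/(2\delta)$ for $|x|\le\delta$ and to $|x|-\delta/2$ otherwise;
\item the quantile loss with $\delta\in(0,1)$, $\rho(x)=|x|/2+(\delta-1/2)x$.
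\end{enumerate}
All three are $1$-Lipschitz. The Huber loss of SLCX is $2\delta$ times ours, which only rescales the stepsizes.

Let $\M=\U\bSigma\V^\top\in\MM_r$ be an SVD in which $\U$ and $\V$ have $r$ columns. The orthogonal projection $\calP_\TT$ onto the tangent space $\TT\subset\MM_{2r}$ at $\M$ is given by
\[
\calP_\TT^\perp\A:=\A-\calP_\TT\A=(\I-\U\U^\top)\A(\I-\V\V^\top).
\]
Starting from $\M_0\in\MM_r$, RsGrad picks any sub-gradient $\G_l\in\partial f(\M_l)$ and sets
\begin{equation}\label{eq:alg}
\M_{l+1}={\rm SVD}_r\big(\M_l-\eta_l\calP_{\TT_l}\G_l\big),
\end{equation}
where $\TT_l$ is the tangent space at $\M_l$ and ${\rm SVD}_r$ is the rank-$r$ truncated SVD. We write $t_l:=\fro{\M_l-\M^*}$. Sub-gradients are measured in the norms
\[
\|\G\|_{{\rm F},k}:=\max\{\inp{\G}{\D}:\ \D\in\MM_k,\ \fro{\D}=1\}=\fro{{\rm SVD}_k(\G)},
\]
which satisfy $\|\G\|_{{\rm F},r}\le\|\G\|_{{\rm F},2r}\le\sqrt2\,\|\G\|_{{\rm F},r}$.

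\section{General Convergence Performance}\label{sec:general}

In this section $f$ is any finite convex function. The following conditions are due to SLCX.

\begin{assumption}[Dual-phase regularity]\label{ass:dual}
There are positive constants $\tauc,\taus,\muc,\mus,\Lc,\Ls$ such that, for all $\M\in\MM_r$ and $\G\in\partial f(\M)$, with $t=\fro{\M-\M^*}$,
\begin{align*}
f(\M)-f(\M^*)&\ge\muc t, & \|\G\|_{{\rm F},r}&\le\Lc, &&\text{if } t\ge\tauc;\\
f(\M)-f(\M^*)&\ge\mus t^2, & \|\G\|_{{\rm F},r}&\le\Ls t, &&\text{if } \taus\le t<\tauc.
\end{align*}
\end{assumption}

Put $\thc:=\muc/\Lc$ and $\ths:=\mus/\Ls$. \emph{Phase one} lasts until $t_l$ first falls below $\tauc$. \emph{Phase two} lasts from then until $t_l<\taus$, and is empty if $\taus\ge\tauc$.

\begin{proposition}\label{prop:main}
Let Assumption~\ref{ass:dual} hold and let $t_0\le\sigma_r\min\{\thc,\ths\}/2500$.
\begin{enumerate}
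\item[(1)] In phase one, take $\eta_l=q^l\eta_0$, where $q=1-0.04\,\thc^2$ and $\eta_0\in[0.2,\,0.3]\cdot t_0\muc\Lc^{-2}$. Then $t_{l+1}\le q^{l+1}t_0$.
\item[(2)] In phase two, take $\eta_l\in[1/8,\,3/4]\cdot\mus\Ls^{-2}$. Then $t_{l+1}\le(1-\ths^2/10)\,t_l$.
\end{enumerate}
\end{proposition}

This contains Proposition~1 of SLCX. The stepsizes are identical. Their phase-two factor is $1-\ths^2/32$, and they require $t_0\lesssim\sigma_r\min\{\thc^2,\ths^2\}$. That requirement is stronger than ours, because the ratio $\theta$ of a non-empty regime is at most $\sqrt2$.

\paragraph*{Comparison with prior works.} Geometrically decaying stepsizes go back to \citet{goffin1977}. The tangent-space estimate \eqref{eq:curv} on which our proof rests is from \citet{wei2016}. Pairing the optimality condition of a projection with a curvature bound is a familiar device for non-convex constraint sets; see \citet{barber2018}. Here it takes the place of a perturbation expansion of the truncated SVD, such as those in SLCX and \citet{vu2021}.

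\section{Applications}\label{sec:app}

\subsection{Convex Lipschitz loss with general noise}

Let $z\sim N(0,1)$ be independent of $\xi$, and define
\[
\phi(t):=\EE\big[\rho(\xi-tz)-\rho(\xi)\big],\qquad t\ge0.
\]
For Lipschitz $\rho$ this is finite whatever the law of $\xi$, and $\EE[f(\M)-f(\M^*)]=n\phi(\fro{\M-\M^*})$. The two phases reflect the shape of $\phi$, which is linear at large $t$ and quadratic at small $t$.

\begin{assumption}[Shape of the mean loss]\label{ass:phi}
The loss $\rho$ is convex and $1$-Lipschitz, and for some $\tau,\alpha,\beta>0$,
\[
\phi(\tau)\ge\tau/4,\qquad \phi(t)\ge\alpha t^2\ \text{ for } t\le\tau,\qquad \phi(t)\le\beta t^2\ \text{ for all } t.
\]
\end{assumption}

Necessarily $\alpha\le\beta$. Also $\alpha\tau\le1$, since $\phi(t)\le t$.

\begin{lemma}\label{lem:reg}
Let Assumption~\ref{ass:phi} hold, put $p=3rd_1$, and let $n\ge10^4p$. With probability at least $1-6e^{-p}$, the objective \eqref{eq:loss} satisfies Assumption~\ref{ass:dual} with
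\begin{equation}\label{eq:const}
\tauc=\tau,\quad \taus=\frac{24}{\alpha}\sqrt{\frac pn},\quad \muc=\frac n6,\quad \mus=\frac{2\alpha n}{3},\quad \Lc=n,\quad \Ls=5\beta n.
\end{equation}
The two sub-gradient bounds hold even for $\|\G\|_{{\rm F},2r}$.
\end{lemma}

Together with Proposition~\ref{prop:main}, this gives the main theorem.

\begin{theorem}\label{thm:main}
Under the conditions of Lemma~\ref{lem:reg}, the following holds with probability at least $1-e^{-rd_1}$, simultaneously for all $\M_0\in\MM_r$ with $t_0\le5\cdot10^{-5}(\alpha/\beta)\sigma_r$. Run RsGrad with the stepsizes of Proposition~\ref{prop:main} and the constants \eqref{eq:const}.
\begin{enumerate}
\item[(1)] In phase one, $t_{l+1}\le(1-1/900)^{l+1}t_0$. This phase, if not empty, ends after $O(\log(\sigma_r/\tau))$ iterations with $t_l<\tau$.
\item[(2)] In phase two, $t_{l+1}\le\big(1-\alpha^2/(600\beta^2)\big)t_l$. This phase ends after $O\big((\beta/\alpha)^2\log(n/(rd_1))\big)$ iterations with
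\[
\fro{\M_l-\M^*}\le\taus\le\frac{42}{\alpha}\Big(\frac{rd_1}{n}\Big)^{1/2}.
\]
\item[(3)] If $\taus\le\min\{\tau,t_0\}$ and the phase-two stepsize is kept, all later iterates obey the same bound.
\end{enumerate}
\end{theorem}

\subsection{Absolute, Huber and quantile loss}

Let $h$ and $H$ denote the density and distribution function of $\xi$, and let $\gamma:=\EE|\xi|<\infty$. Settings (a)--(d) below cover those of Theorems~1--4 of SLCX, in that order.

\begin{lemma}\label{lem:examples}
Assumption~\ref{ass:phi} holds in each of the following settings.
\begin{enumerate}
\item[(a)] Absolute loss and $\xi\sim N(0,\sigma^2)$. Here $\tau=\sigma$, $\alpha=1/(4\sigma)$ and $\beta=1/(2\sigma)$.
\item[(b)] Absolute loss, with $h\le1/b_1$ everywhere and $h(x)\ge1/b_0$ for $|x|\le30\gamma$. Here $\tau=30\gamma$, $\alpha=1/(2b_0)$ and $\beta=1/b_1$.
\item[(c)] Huber loss, with $H(x+\delta)-H(x-\delta)$ at most $2\delta/b_1$ everywhere and at least $2\delta/b_0$ for $|x|\le24\gamma+2\delta$. Here $\tau=24\gamma+2\delta$, $\alpha=1/(2b_0)$ and $\beta=1/b_1$.
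\item[(d)] Quantile loss at level $\delta=H(0)$, with $h\le1/b_1$ everywhere and $h(x)\ge1/b_0$ for $|x|\le15\gamma\max\{\delta,1-\delta\}$. Here $\tau=15\gamma/\min\{\delta,1-\delta\}$, $\alpha=1/(8b_0)$ and $\beta=1/(2b_1)$.
\end{enumerate}
\end{lemma}

Substituting these values into Theorem~\ref{thm:main} recovers the four theorems.

\begin{corollary}\label{cor:main}
There are absolute constants $c,C>0$ with the following property. Consider any of the settings (a)--(d), with $b_0=b_1=\sigma$ in (a), and let $n\ge Crd_1$. With probability at least $1-e^{-rd_1}$, from every start with $t_0\le c(b_1/b_0)\sigma_r$, RsGrad satisfies $t_l\le(1-c)^lt_0$ until $t_l<\tau$. It then contracts by the factor $1-c(b_1/b_0)^2$ at each iteration until
\[
\fro{\M_l-\M^*}\le Cb_0(rd_1/n)^{1/2}.
\]
\end{corollary}

Corollary~\ref{cor:main} is slightly stronger than the original statements. It needs no $1+\eps$ moment, no zero median and no symmetry. The failure probability has no term of order $n^{-\eps}$, and the Huber rate has no factor $\max\{1,\delta^{-1}\}$.

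The particular constants of SLCX are covered as well. Assumption~\ref{ass:dual} remains true when $\muc,\mus$ are decreased and $\Lc,\Ls,\taus$ are increased. The constants in their Lemmas~1--4 arise from \eqref{eq:const} in this way, after multiplying the $\mu$'s and $L$'s by $2\delta$ for the Huber loss. Proposition~\ref{prop:main} therefore also applies to stepsizes computed from those constants.

\paragraph*{Comparison with prior works.} Subtracting a quadratic from an empirical process is the offset method of \citet{liang2015}. It has been combined with contraction and moment bounds by \citet{vijaykumar2021} and \citet{kanade2022}. The symmetrization and contraction steps are those of \citet{ledoux1991}, and SLCX use them too. Extending a lower bound along rays by convexity is standard for Lipschitz losses; see \citet{chinot2020}. SLCX also derive sub-gradient bounds from function values, by solving a quadratic inequality for each loss. We use instead the classical argument that a bounded convex function is Lipschitz on a smaller ball.

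\section{Extension to Low-rank Tensor Estimation}\label{sec:tensor}

Now let $\M^*$ and the $\X_i$ in \eqref{eq:model} be $d_1\times\cdots\times d_m$ tensors, $m\ge2$, and let $\M^*$ have Tucker rank $\br=(r_1,\dots,r_m)$. Write $\A_{(j)}$ for the mode-$j$ matricization and $\MM_\br$ for the cone of tensors of Tucker rank at most $\br$. Let $\|\G\|_{{\rm F},2\br}$ be the maximum of $\inp{\G}{\D}$ over unit-norm $\D\in\MM_{2\br}$. Put
\[
\mins:=\min_j\sigma_{r_j}(\M^*_{(j)}),\qquad \dof:=2^mr_1\cdots r_m+2\sum_jd_jr_j.
\]
For $\M$ of Tucker rank $\br$, let $\bP_j$ and $\Q_j$ project onto the orthogonal complements of the column and row spaces of $\M_{(j)}$. The tangent projection is the orthogonal sum $\calP_\TT=\Pi+\sum_j\calE_j$ \citep{koch2010}, where
\[
\Pi\A:=\A\times_1(\I-\bP_1)\cdots\times_m(\I-\bP_m),\qquad (\calE_j\A)_{(j)}:=\bP_j\A_{(j)}(\I-\Q_j).
\]
In \eqref{eq:alg}, ${\rm SVD}_r$ is replaced by ${\rm HOSVD}_\br$. It projects each mode $j$ of its argument $\Z$ onto the top $r_j$ left singular vectors of $\Z_{(j)}$. Assumption~\ref{ass:dual} is now read with $\MM_\br$ and $\|\G\|_{{\rm F},2\br}$.

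\begin{proposition}\label{prop:tensor}
Let Assumption~\ref{ass:dual} hold, and let $t_0\le\mins\min\{\thc,\ths\}/(200(m+1)\sqrt m)$. Put $J=[1/4,\,3/4]/(m+1)$.
\begin{enumerate}
\item[(1)] In phase one, take $\eta_l=q^l\eta_0$, where $q=1-\thc^2/(16(m+1))$ and $\eta_0\in J\cdot t_0\muc\Lc^{-2}$. Then $t_{l+1}\le q^{l+1}t_0$.
\item[(2)] In phase two, take $\eta_l\in J\cdot\mus\Ls^{-2}$. Then $t_{l+1}\le\big(1-\ths^2/(8(m+1))\big)t_l$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:tensor}
Lemma~\ref{lem:reg} holds for tensors with $p=C\,\dof\log(m+1)$, where $C$ is an absolute constant. Consequently, under Assumption~\ref{ass:phi} and for $n\ge10^4p$, with probability at least $1-6e^{-p}$, RsGrad started and tuned as in Proposition~\ref{prop:tensor} converges linearly in both phases and reaches $t_l\le24\alpha^{-1}(p/n)^{1/2}$.
\end{theorem}

Proposition~\ref{prop:tensor} contains Proposition~2 of SLCX. In settings (a) and (b), Theorem~\ref{thm:tensor} gives their Theorems~6 and~7 for each fixed order $m$. Those two theorems do not display a dependence of their rate constants on $m$. We do not claim constants free of $m$; the proofs in SLCX involve the same factor $1/(m+1)$ and the same covering number as ours.

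\appendix

\section{Proofs for Main Results}

For a single iteration we drop the index $l$ and write
\[
\bd=\M-\M^*,\qquad t=\fro{\bd},\qquad g=\|\G\|_{{\rm F},2r},
\]
with $\M_+,\bd_+,t_+$ for the next iterate. Convexity and $\bd\in\MM_{2r}$ give
\begin{equation}\label{eq:convex}
f(\M)-f(\M^*)\le\inp{\G}{\bd}\le gt.
\end{equation}
The technical Lemmas~\ref{lem:step}--\ref{lem:tstep} are proved in Appendix~\ref{app:tech}.

\subsection{Proof of Proposition~\ref{prop:main}}

In phase one put $d=q^lt_0$ and $\theta=\thc$, and write $\eta=sd\muc\Lc^{-2}$ with $s\in[0.2,0.3]$. In phase two put $d=t$ and $\theta=\ths$, and write $\eta=s\mus\Ls^{-2}$ with $s\in[1/8,3/4]$. By induction on $l$, Assumption~\ref{ass:dual} and \eqref{eq:convex}, in either phase
\[
0<t\le d\le\theta\sigma_r/2500,\qquad \eta\inp{\G}{\bd}\ge s\theta^2dt,\qquad \eta g\le\sqrt2\,s\theta d.
\]
Since $\inp{\G}{\bd}\le gt$, we have $\theta\le\sqrt2$, and so $\eta g\le2d$. Moreover $25d^2/\sigma_r\le0.08\,s\theta d$ and $\sqrt2+0.08<3/2$. Lemma~\ref{lem:step} therefore gives
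\begin{equation}\label{eq:rec}
t_+^2\le t^2-2\eta\inp{\G}{\bd}+\tfrac94s^2\theta^2d^2\le t^2-2s\theta^2dt+\tfrac94s^2\theta^2d^2.
\end{equation}
At $t=d$ the right side is at most $(1-\theta^2/5)d^2$, because $s(2-9s/4)\ge1/5$ on $[1/8,3/4]$. In phase one $t$ may be smaller than $d$. But the right side is convex in $t$, and its value at $t=0$ is then at most $0.405\,d^2\le(1-\theta^2/5)d^2$. Hence $t_+\le(1-\theta^2/10)d$ in both phases, which completes the induction. \qed

\subsection{Proof of tensor case Proposition~\ref{prop:tensor}}

Define $d,\theta,s$ in the same way, now with $s\in J$, so that $s\le1/4$. Assumption~\ref{ass:dual} now bounds $g$ directly, which gives $\eta g\le s\theta d$ and $\theta\le1$. With $\omega=\mins/\sqrt m$, the bound on $t_0$ gives $d\le\omega/2$ and $25d^2/\omega\le s\theta d/2$. So Lemma~\ref{lem:tstep} yields \eqref{eq:rec}. Its right side is at most $(1-s\theta^2)d^2$ at $t=0$ and at $t=d$, and hence in between. Thus $t_+\le(1-s\theta^2/2)d\le\big(1-\theta^2/(8(m+1))\big)d$. \qed

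\section{Proofs for Applications}

Put $F(\D):=f(\M^*+\D)-f(\M^*)$. This function is convex and $F(\mathbf 0)=0$.

\subsection{Proof of Lemma~\ref{lem:reg}}

We apply Lemma~\ref{lem:dev} three times, which accounts for the probability $1-6e^{-p}$. Note that $8\sqrt{np}\le n/12$.

\smallskip\noindent\emph{Sharpness in phase one.} Take $a=\tau$. Every $\D\in\MM_{2r}$ of norm $\tau$ has $F(\D)\ge n\tau/4-n\tau/12=n\tau/6$. For $t\ge\tau$, convexity gives $F(\bd)\ge(t/\tau)F(\tau\bd/t)\ge nt/6$.

\smallskip\noindent\emph{Sub-gradient bound in phase one.} Take $a=1$, with the absolute loss and zero noise in Lemma~\ref{lem:dev}. For every $\D\in\MM_{2r}$ of norm one,
\[
\inp{\G}{\D}\le f(\M+\D)-f(\M)\le\sum_i|\inp{\X_i}{\D}|\le\big(\sqrt{2/\pi}+1/12\big)n\le n.
\]

\smallskip\noindent\emph{Phase two.} Take $a=\taus$. Since $4\sqrt{np}=\alpha n\taus/6$,
\[
\big|F(\D)-n\phi(\fro{\D})\big|\le\frac{\alpha n}{6}\big(\fro{\D}^2+\taus^2\big)\qquad\text{for all }\D\in\MM_{2r}.
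\]
Let $t\le\tau$ and $d=\max\{t,\taus\}$. The choice $\D=\bd$ gives
\begin{equation}\label{eq:lower}
F(\bd)\ge\frac{\alpha n}{6}(5t^2-d^2).
\end{equation}
Next choose $\D\in\MM_{2r}$ with $\fro{\D}=2d$ and $\inp{\G}{\D}=2gd$. Then
\begin{equation}\label{eq:upper}
gd\le\inp{\G}{\D-\bd}\le F(\D)-F(\bd)\le\Big(4\beta+\frac{5\alpha}6+\frac\alpha6\Big)nd^2\le5\beta nd^2.
\end{equation}
For $t\ge\taus$ we have $d=t$, and these read $F(\bd)\ge\frac23\alpha nt^2$ and $g\le5\beta nt$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We have $6e^{-3rd_1}\le e^{-rd_1}$, $\thc=1/6$ and $\ths=2\alpha/(15\beta)\le 2/15$. Parts (1) and (2) are therefore Proposition~\ref{prop:main} with the constants \eqref{eq:const}. The second iteration count uses $\tau/\taus\le\alpha\tau\sqrt{n/p}\le\sqrt{n/p}$.

For part (3), let $t\le d:=\taus$ and $\theta=\ths$. By \eqref{eq:upper}, $\eta g\le s\theta d$, so the first inequality of \eqref{eq:rec} still holds. By \eqref{eq:convex} and \eqref{eq:lower},
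\[
t_+^2\le t^2-\tfrac12s\theta^2(5t^2-d^2)+\tfrac94s^2\theta^2d^2.
\]
The right side increases with $t$ and is at most $d^2$ at $t=d$. \qed

\subsection{Proof of Lemma~\ref{lem:examples}}

In (a), $\xi-tz\sim N(0,\sigma^2+t^2)$. Hence $\phi(t)=\sqrt{2/\pi}\;t^2/(\sqrt{\sigma^2+t^2}+\sigma)$, and the three inequalities follow. We treat (b)--(d) together.

\smallskip\noindent\emph{Linear bound.} By the symmetry of $z$, $\EE|\xi-tz|\ge t\,\EE|z|\ge3t/4$. For the absolute loss this gives $\phi(t)\ge3t/4-\gamma\ge t/2$ when $t\ge4\gamma$. The Huber loss lies between $|x|-\delta/2$ and $|x|$, so $\phi(t)\ge t/2$ when $t\ge4\gamma+2\delta$. For the quantile loss, $\phi$ is half that of the absolute loss, so $\phi(t)\ge t/4$ when $t\ge4\gamma$. In all cases $\phi(\tau)\ge\tau/4$.

\smallskip\noindent\emph{Quadratic bounds.} The convex function $R(u):=\EE[\rho(\xi-u)-\rho(\xi)]$ has a Lipschitz derivative. Almost everywhere, $R''(u)$ equals
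\[
2h(u)\ \text{ in (b)},\qquad \frac{H(u+\delta)-H(u-\delta)}{\delta}\ \text{ in (c)},\qquad h(u)\ \text{ in (d)}.
\]
Since $\EE z=0$, we have $\phi(t)=\EE[R(tz)-R'(0)tz]$. Thus $R''\le2\beta$ gives $\phi(t)\le\beta t^2$. If $R''\ge\lambda$ on $[-t,t]$, then $R(u)-R'(0)u\ge\frac\lambda2\min\{u^2,t^2\}$ for all $u$. As $\EE\min\{z^2,1\}=1-\sqrt{2/(\pi e)}>1/2$, we get $\phi(t)\ge\lambda t^2/4$. This settles (b) and (c), and it settles (d) for $t\le7.5\gamma$.

Finally, in (d), integrating $h$ over $[-7.5\gamma,0]$ and $[0,7.5\gamma]$ shows $\min\{\delta,1-\delta\}\ge7.5\gamma/b_0$, that is, $\tau\le2b_0$. For $7.5\gamma\le t\le\tau$ the linear bound then gives $\phi(t)\ge t/4\ge t^2/(8b_0)$. \qed

\subsection{Proof of tensor case Theorem~\ref{thm:tensor}}

The proofs of Lemmas~\ref{lem:reg} and~\ref{lem:dev} use two facts about $\MM_{2r}$. It is a closed symmetric cone containing every $\bd$, and $2e^{w^2/4}\le e^p$ for $w=\EE\|\X_1\|_{{\rm F},2r}$. The first fact also holds for $\MM_{2\br}$. For the second, the unit-norm tensors in $\MM_{2\br}$ have covering numbers $N(u)\le(3(m+1)/u)^{\dof}$ for $0<u\le1$ \citep[Lemma~2]{rauhut2017}. Dudley's bound $w\le C'\int_0^1\sqrt{\log N(u)}\,du$ \citep[Chapter~11]{ledoux1991} then gives $w^2\le C''\dof\log(m+1)$. \qed

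\section{Technical Lemmas}\label{app:tech}

\begin{lemma}[One step of RsGrad]\label{lem:step}
Let $\M\in\MM_r$, let $\G$ be any matrix, and let $\M_+={\rm SVD}_r(\M-\eta\calP_\TT\G)$ with $\eta\ge0$. If $t\le d$ and $\eta g\le2d$, then
\begin{equation}\label{eq:step}
t_+^2\le t^2-2\eta\inp{\G}{\bd}+\big(\eta g+25d^2/\sigma_r\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bP=\I-\U\U^\top$ and $\Q=\I-\V\V^\top$, so that $\bP\M^*=-\bP\bd$ and $\M^*\Q=-\bd\Q$. With $\dagger$ denoting the pseudo-inverse,
\begin{equation}\label{eq:curv}
\calP_\TT^\perp\bd=-\bP\M^*(\M^*)^\dagger\M^*\Q=-\bP\bd(\M^*)^\dagger\bd\Q,
\qquad\text{so}\qquad \fro{\calP_\TT^\perp\bd}\le t^2/\sigma_r.
\end{equation}
Both $\calP_\TT^\perp\bd$ and $\calP_\TT\G$ lie in $\MM_{2r}$. In particular $\fro{\calP_\TT\G}\le g$, since $\fro{\calP_\TT\G}^2=\inp{\G}{\calP_\TT\G}$. Expanding the square for $\Z=\M-\eta\calP_\TT\G$ gives
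\begin{equation}\label{eq:Z}
\fro{\Z-\M^*}^2\le t^2-2\eta\inp{\G}{\bd}+2\eta gt^2/\sigma_r+\eta^2g^2.
\end{equation}
Let $\TT_+$ be the tangent space at $\M_+$, formed from the top $r$ singular vectors of $\Z$. The residual $\Z-\M_+$ is orthogonal to $\TT_+$, so $\calP_{\TT_+}\bd_+=\calP_{\TT_+}(\Z-\M^*)$. Pythagoras' theorem and \eqref{eq:curv}, applied this time at $\M_+$, yield
\[
t_+^2\le\fro{\Z-\M^*}^2+t_+^4/\sigma_r^2.
\]
By the Eckart--Young theorem, $\fro{\M_+-\Z}\le\fro{\M-\Z}\le\eta g$, so $t_+\le t+2\eta g\le5d$. Inserting this and \eqref{eq:Z} on the right proves \eqref{eq:step}.
\end{proof}

\begin{lemma}[Deviation of the loss]\label{lem:dev}
Let $\rho$ be $1$-Lipschitz, let $\xi$ have any law, and put $p=3rd_1$. For each $a>0$, with probability at least $1-2e^{-p}$,
\[
\big|F(\D)-n\phi(\fro{\D})\big|\le4\sqrt{np}\,\big(a+\fro{\D}^2/a\big)\qquad\text{for all }\D\in\MM_{2r}.
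\]
\end{lemma}

\begin{proof}
We quote two facts about a standard Gaussian matrix $\X$ \citep{davidson2001}. Its operator norm has mean at most $\sqrt{d_1}+\sqrt{d_2}$. A $1$-Lipschitz function of $\X$ exceeds its mean by $u>0$ with probability at most $e^{-u^2/2}$. By the first fact, $w:=\EE\|\X\|_{{\rm F},2r}\le\sqrt{8rd_1}$. By the second, $V:=(\|\X\|_{{\rm F},2r}-w)_+$ has $\EE e^{V^2/4}\le2$. Since $\|\X\|_{{\rm F},2r}^2\le2w^2+2V^2$,
\[
\EE\exp\big(\|\X\|_{{\rm F},2r}^2/8\big)\le2e^{w^2/4}\le e^p.
\]

Write $F=\sum_i\ell_i$ with $\ell_i(\D)=\rho(\xi_i-\inp{\X_i}{\D})-\rho(\xi_i)$. Put $\nu=\sqrt{p/n}/(2a)$, and for a function $\psi$ on $\MM_{2r}$ define
\[
\Phi(\psi):=\sup_{\D\in\MM_{2r}}\exp\big(\nu\psi(\D)-8\nu^2n\fro{\D}^2\big).
\]
This is convex in $\psi$. Let $\ell_i'$ be independent copies of the $\ell_i$, and let $\eps_i$ be independent random signs. We claim that
\begin{align*}
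\EE\,\Phi\big(\pm(F-\EE F)\big)&\le\EE\,\Phi\Big(\sum_i\eps_i(\ell_i-\ell_i')\Big)\le\EE\,\Phi\Big(2\sum_i\eps_i\ell_i\Big)\\
&\le\EE\,\Phi\Big(2\sum_i\eps_i\inp{\X_i}{\cdot}\Big)=\EE\exp\big(\|\X\|_{{\rm F},2r}^2/8\big)\le e^p.
\end{align*}
Given this, Markov's inequality shows that $\Phi(\pm(F-\EE F))\le e^{2p}$ for both signs with probability at least $1-2e^{-p}$. Taking logarithms and dividing by $\nu$ gives the lemma.

The first two inequalities of the claim follow from the convexity of $\Phi$ and the symmetry of $\ell_i-\ell_i'$. The equality holds because $\sum_i\eps_i\X_i$ has the law of $\sqrt n\,\X$, the set $\MM_{2r}$ is a cone, and $\max_{y\ge0}(2xy-8y^2)=x^2/8$ for $x\ge0$.

The third inequality is the contraction principle; we include its proof because of the quadratic term. Replace $\ell_i$ by $\inp{\X_i}{\cdot}$ for one $i$ at a time, conditioning on everything except $\eps_i$. Put $v=2\nu\ell_i$ and $u=2\nu\inp{\X_i}{\cdot}$, let $A$ be the rest of the exponent, and let $S_\pm=\sup(A\pm u)$. For any $\D,\D'\in\MM_{2r}$, the numbers $x=A(\D)+v(\D)$ and $y=A(\D')-v(\D')$ satisfy
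\[
\max\{x,y\}\le\max\{S_+,S_-\},\qquad x+y\le S_++S_-,
\]
because $|v|\le|u|$ and $|v(\D)-v(\D')|\le|u(\D)-u(\D')|$. As the exponential is convex and increasing, these two inequalities imply $e^x+e^y\le e^{S_+}+e^{S_-}$. Taking suprema over $\D$ and $\D'$ shows that the replacement does not decrease the average over $\eps_i$.
\end{proof}

The last lemma is needed only for tensors.

\begin{lemma}[One step of tensor RsGrad]\label{lem:tstep}
Put $\omega=\mins/\sqrt m$ and $g=\|\G\|_{{\rm F},2\br}$. Let $\M\in\MM_\br$ and $\M_+={\rm HOSVD}_\br(\M-\eta\calP_\TT\G)$ with $\eta\ge0$. If $t\le d\le\omega/2$ and $\eta g\le2d$, then \eqref{eq:step} holds with $\omega$ in place of $\sigma_r$.
\end{lemma}

\begin{proof}
Weyl's inequality gives $\sigma_{r_j}(\M_{(j)})\ge\mins/2$ for each $j$. For every tensor $\A$,
\begin{equation}\label{eq:modes}
\fro{\A-\Pi\A}^2\le\sum_j\fro{\bP_j\A_{(j)}}^2,\qquad \bP_j(\calP_\TT\A)_{(j)}=\bP_j\A_{(j)}(\I-\Q_j).
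\end{equation}
The first relation holds for any orthogonal projections $\bP_j$, since projections on different modes commute. The second holds because $\bP_j$, acting on mode $j$, annihilates $\Pi\A$ and every tensor $\M\times_k\B$ with $k\ne j$, and $\calE_k\A$ has this form.

By the second relation, $\W:=-\eta\calP_\TT\G$ satisfies $\bP_j\W_{(j)}\Q_j=\mathbf 0$, and $\bP_j(\calP_\TT^\perp\bd)_{(j)}=-\bP_j\M^*_{(j)}\Q_j$. So both $\W$ and $\calP_\TT^\perp\bd$ lie in $\MM_{2\br}$. By the first relation and \eqref{eq:curv} for each matricization,
\[
\fro{\calP_\TT^\perp\bd}^2=\fro{\bd-\Pi\bd}^2-\sum_j\fro{\calE_j\bd}^2\le\sum_j\fro{\bP_j\bd_{(j)}\Q_j}^2\le t^4/\omega^2.
\]
Hence $\fro{\W}\le\eta g$, and $\Z=\M+\W$ satisfies \eqref{eq:Z} with $\omega$ in place of $\sigma_r$.

It remains to bound the retraction error. Fix $j$ and a thin SVD $\M_{(j)}=\U\bSigma\V^\top$. Since $\bP_j\W_{(j)}\Q_j=\mathbf 0$, we can write $\W_{(j)}=\U\B^\top+\A\V^\top$ with $\U^\top\A=\mathbf 0$, and then $\fro{\A}^2+\fro{\B}^2=\fro{\W}^2$. The identity
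\[
\Z_{(j)}+\A\bSigma^{-1}\B^\top=(\U\bSigma+\A)\bSigma^{-1}(\V\bSigma+\B)^\top
\]
shows that $\Z_{(j)}$ is within $\fro{\W}^2/\mins$ of a matrix of rank at most $r_j$. Apply the first relation of \eqref{eq:modes} to the HOSVD projections of $\Z$, as in \citet{delathauwer2000}. This gives $\fro{\M_+-\Z}\le(\eta g)^2/\omega\le2\eta gd/\omega\le2d$. Since $\fro{\Z-\M^*}\le3d$, the triangle inequality yields
\[
t_+^2\le\fro{\Z-\M^*}^2+16\eta gd^2/\omega.
\]
Together with \eqref{eq:Z}, this implies \eqref{eq:step}.
\end{proof}

\end{document}
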